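\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[The optimal incidence condition for lattice SIR waves]
{The optimal incidence condition for traveling wave solutions of a discrete diffusive SIR epidemic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study traveling wave solutions (TWS) of a lattice SIR model with recruitment. For the incidence $Sf(I)$ and $\Re_0>1$, Zhang, Wang and Liu obtained TWS from the disease-free to the endemic equilibrium at every speed $c\ge c^*$, provided that $f$ is increasing and $f(I)/I$ is non-increasing. They left non-monotone $f$ open. We prove that the first hypothesis can be deleted, and that the second is necessary and sufficient for the conclusion to hold for all parameter values. If it fails, there are parameters with $\Re_0>1$ and a unique endemic equilibrium for which no TWS of any speed converges behind the front. The positive result holds in every lattice dimension, and for every incidence $F(S,I)$ that never produces two endemic equilibria: TWS exist exactly when $\Re_0>1$ and $c\ge c^*$, and all of them converge to the endemic equilibrium.
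\end{abstract}

\maketitle

\section{Introduction}

Spatial versions of the Kermack--McKendrick model \cite{KM} describe the invasion of a disease by traveling wave solutions; an early example is \cite{HI}. In a habitat made of patches, the model becomes a lattice dynamical system. Without births and deaths, its waves were constructed by Fu, Guo and Wu \cite{FGW} and, at the critical speed, by Wu \cite{Wu}. The infection disappears behind these waves. With recruitment the infection persists, and one must determine the state left behind the front. Chen, Guo and Hamel \cite{CGH} found the minimal speed for mass action incidence, and asked whether this state is the endemic equilibrium.

Zhang, Wang and Liu \cite{ZWL} answered this question for the system
\begin{equation}\label{ZWLModel}
\left\{
\begin{aligned}
S_n'&=d_1[S_{n+1}+S_{n-1}-2S_n]+\Lambda-\beta S_nf(I_n)-\mu_1S_n,\\
I_n'&=d_2[I_{n+1}+I_{n-1}-2I_n]+\beta S_nf(I_n)-\mu_2I_n,
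\end{aligned}\right.\qquad n\in\Z .
\end{equation}
They assume that $f(0)=0$ and that
\begin{itemize}
\item[(A1)] $f'(I)>0$ for all $I\ge0$;
\item[(A2)] $f(I)/I$ is non-increasing.
\end{itemize}
Their main theorem states that, if the basic reproduction number $\Re_0$ exceeds $1$, then for each $c\ge c^*$ there is a wave of speed $c$ from the disease-free to the endemic equilibrium. Here $c^*$ is the speed given by linearization. Both (A1) and (A2) are used to show that their Lyapunov functional decreases. Condition (A1) excludes the usual models of media and psychological effects \cite{CSZ,XR,XZ}, in which the force of infection drops when infection is widespread. The case of such non-monotone $f$ is posed as an open problem in \cite[Section 5]{ZWL}.

Since then, Zhang, Su and Ren \cite{ZSR} have extended the result to $\Z^2$ for $f(I)=I/(1+\alpha I)$. Chen and Wu \cite{CW} have found the minimal speed of persistent waves in multi-group models with nonlocal dispersal and bounded, non-decreasing, concave forces of infection. Non-monotone incidence is treated in \cite{SPWW} for continuous space and in \cite{XTH} on the lattice, but for waves that end in a disease-free state.

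Two questions therefore motivate this paper. Does the theorem of \cite{ZWL} hold without (A1)? More generally, for exactly which incidence functions does it hold? We consider the model
\begin{equation}\label{Model}
\left\{
\begin{aligned}
S_n'&=d_1\textstyle\sum_{|n'-n|=1}(S_{n'}-S_n)+\Lambda-\beta F(S_n,I_n)-\mu_1S_n,\\
I_n'&=d_2\textstyle\sum_{|n'-n|=1}(I_{n'}-I_n)+\beta F(S_n,I_n)-\mu_2I_n,
\end{aligned}\right.\qquad n\in\Z^N .
\end{equation}
Here $S_n(t)$ and $I_n(t)$ are the susceptible and infectious densities, $d_1,d_2$ their migration rates, and $\mu_1,\mu_2$ their removal rates. The constants $\Lambda$ and $\beta$ are the recruitment and transmission rates. We call these six positive numbers the \emph{parameters}. The following assumption is in force throughout.

\begin{assumption}\label{Assum}
$F(S,I)=I\,G(S,I)$, where $G:[0,\infty)^2\to[0,\infty)$ is bounded on bounded sets and continuous except possibly at $(0,0)$. Moreover $G(0,I)=0$, and $G(S,I)>0$ for $S>0$, $I\ge0$.
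\end{assumption}

In particular $F$ is continuous. Our structural condition is
\begin{equation}\tag{H}\label{H}
G(S,I)<G(\tilde S,\tilde I)\qquad\text{whenever }0<S<\tilde S\text{ and }I>\tilde I>0 .
\end{equation}
It does not require $F$ to be differentiable, or monotone or concave in $I$. It holds for:
\begin{enumerate}
\item[(i)] $F=Sf(I)$ if and only if (A2) holds, and so for all the incidence rates of \cite{ZWL};
\item[(ii)] the non-monotone rates $SIe^{-\alpha I}$ of \cite{CSZ} and $SI/(1+\alpha I^2)$ of \cite{XR};
\item[(iii)] the standard incidence $SI/(S+I)$ and the Beddington--DeAngelis incidence $SI/(1+\alpha_1S+\alpha_2I)$.
\end{enumerate}

The disease-free equilibrium is $E_0=(S_0,0)$ with $S_0=\Lambda/\mu_1$, and $\Re_0=\beta G(S_0,0)/\mu_2$. An endemic equilibrium is a positive solution $E^*=(S^*,I^*)$ of
\begin{equation}\label{EStar}
\mu_1S^*+\mu_2I^*=\Lambda,\qquad \beta G(S^*,I^*)=\mu_2 .
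\end{equation}
We shall see that \eqref{H} holds exactly when \eqref{EStar} has at most one positive solution for every choice of the parameters (Lemma \ref{LemEq}). Our results are as follows.
\begin{itemize}
\item Under \eqref{H}, waves exist if and only if $\Re_0>1$ and $c\ge c^*$, and every wave converges to $E^*$ (Theorems \ref{MainTh} and \ref{ThNon}). Thus (A1) is not needed.
\item For every differentiable $f$ that violates (A2), there are parameters with $\Re_0>1$ and a unique $E^*$ for which no wave of any speed converges (Theorem \ref{ThSharp}). Thus (A2) is the exact condition for \eqref{ZWLModel}.
\item For fixed parameters and $F=Sf(I)$, convergence already follows from a one-sided comparison of $f(I)/I$ with its value at $I^*$ (Theorem \ref{SecondTh}).
\end{itemize}

The main new tool is a Lyapunov function whose weight in $S$ is defined by the fixed point equation \eqref{hdef}. It modifies the functions of Korobeinikov \cite{Kor}, which are built from $F(S,I^*)$. The use of such a function along a lattice wave comes from \cite{ZWL}, and our existence proof follows the truncation method of \cite{FGW,CGH}.

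Section 2 contains a priori estimates and a truncated problem. Existence and convergence are proved in Section 3. Section 4 treats nonexistence, including the necessity of (A2). Section 5 gives examples.

\section{Preliminaries}

Fix a unit vector $\mathbf e=(e_1,\dots,e_N)$. Substituting $(S_n,I_n)(t)=(S,I)(\xi)$ with $\xi=n\cdot\mathbf e+ct$ into \eqref{Model} gives
\begin{equation}\label{Wave}
\left\{
\begin{aligned}
cS'&=d_1J[S]+\Lambda-\mu_1S-\beta F(S,I),\\
cI'&=d_2J[I]+\beta F(S,I)-\mu_2I,
\end{aligned}\right.
\end{equation}
where
\[
J[\phi](\xi)=\int\big[\phi(\xi+z)+\phi(\xi-z)-2\phi(\xi)\big]\,m(\mathrm dz),\qquad m=\sum_{j:\,e_j\ne0}\delta_{|e_j|}.
\]
After multiplying $d_1$ and $d_2$ by the total mass of $m$, we may suppose that this mass is $1$. From now on \emph{$m$ is an arbitrary Borel probability measure on $(0,1]$}. System \eqref{ZWLModel} is the case $m=\delta_1$. Nonlocal dispersal with an even, compactly supported kernel is included as well.

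\begin{defn}
A \emph{traveling wave solution} (TWS) with speed $c\in\R$ is a pair of bounded positive $C^1$ functions that solves \eqref{Wave} on $\R$ and satisfies $(S,I)(-\infty)=E_0$.
\end{defn}

Nothing is assumed at $+\infty$. Put
\begin{gather*}
\omega(\lambda)=\int(2\cosh\lambda z-2)\,m(\mathrm dz),\qquad m_2=\int z^2\,m(\mathrm dz),\qquad r_0=\beta G(S_0,0)-\mu_2,\\
K=\frac{\Lambda+2|d_1-d_2|S_0}{\min\{\mu_1,\mu_2\}},\qquad \bar G=\sup_{[0,S_0]\times[0,K]}G .
\end{gather*}
Then $J[e^{\lambda\xi}]=\omega(\lambda)e^{\lambda\xi}$ for $\lambda\in\mathbb C$, and $\omega(\lambda)\ge m_2\lambda^2$ for real $\lambda$. When $\Re_0>1$, that is, when $r_0>0$, define
\begin{equation}\label{speeds}
c^*=\min_{\lambda>0}\frac{d_2\omega(\lambda)+r_0}{\lambda},\qquad
\bar c=\min_{\lambda>0}\frac{d_2\omega(\lambda)+\beta\bar G-\mu_2}{\lambda}.
\end{equation}
Clearly $0<c^*\le\bar c$. By continuity, \eqref{H} implies that $G$ is non-decreasing in $S$ and non-increasing in $I$ on $\{S>0\}$. Hence $\bar G=G(S_0,0)$ and $\bar c=c^*$ under \eqref{H}.

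\begin{lem}\label{LemEq}
Condition \eqref{H} holds if and only if there is at most one endemic equilibrium for every choice of the parameters. In that case an endemic equilibrium exists if and only if $\Re_0>1$.
\end{lem}
\begin{proof}
Parametrize the segment $\{\mu_1S+\mu_2I=\Lambda,\ S,I>0\}$ by $S\in(0,S_0)$. Along it, $G$ is positive and continuous, with limits $0$ and $G(S_0,0)$ at the two ends. Under \eqref{H} it is strictly increasing. So \eqref{EStar} has one positive solution if $\Re_0>1$ and none otherwise.

Conversely, suppose that uniqueness holds for all parameters. Varying $\beta$, we see that $G$ is injective on every such segment, hence strictly increasing along it. Any two points as in \eqref{H} lie on one of these segments.
\end{proof}

\subsection{A priori estimates}

Let $\hat F(S,I)=F(\max\{S,0\},\min\{I,K\})$ for $S\in\R$ and $I\ge0$.

\begin{lem}\label{LemBound}
Let $c\in\R$, and let $S,I\in C^1(\R)$ be bounded with $I\ge0$. Suppose either that $S\ge0$ and \eqref{Wave} holds, or that \eqref{Wave} holds with $\hat F$ in place of $F$. Then
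\[
\inf S>0,\qquad S\le S_0,\qquad S+I\le K .
\]
In particular \eqref{Wave} holds in both cases.
\end{lem}
\begin{proof}
If $c\ne0$, the equations show that $S'$ and $I'$ are bounded, and then that they are uniformly continuous. So for any $c$ and any linear combination $v$ of $S$ and $I$,
\begin{equation}\label{MP}
v(\xi_j)\to\sup v\quad\Longrightarrow\quad cv'(\xi_j)\to0\ \text{ and }\ \limsup_{j\to\infty}J[v](\xi_j)\le0 .
\end{equation}
The choice $v=S$ gives $\sup S\le S_0$. If $\inf S\le0$, the incidence tends to $0$ along a minimizing sequence of $S$, and $v=-S$ gives $0\ge\Lambda$, which is false. Now $|J[S]|\le2S_0$, so $v=S+I$ satisfies
\[
cv'-d_2J[v]=(d_1-d_2)J[S]+\Lambda-\mu_1S-\mu_2I\le\min\{\mu_1,\mu_2\}(K-v).
\]
By \eqref{MP}, $\sup v\le K$.
\end{proof}

The next lemma will be applied to $w=S_0-S$. Put $C_0=2\beta\bar G/\mu_1$.

\begin{lem}\label{LemS}
Let $c>0$, and let $\sigma>0$ satisfy $c\sigma+d_1\omega(\sigma)\le\mu_1/2$. Let $a\in[-\infty,\infty)$, and let $w$ and $I\ge0$ be bounded and continuous on $\R$. Suppose that $w(\xi)=0$ for $\xi\le a$, and that on $(a,\infty)$ the function $w$ is $C^1$ with $cw'-d_1J[w]+\mu_1w\le\beta\bar GI$. Then
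\[
w(\xi)\le C_0\sup_{s\in\R}\frac{I(\xi+s)}{\cosh\sigma s}\qquad\text{for all }\xi\in\R .
\]
\end{lem}
\begin{proof}
Fix $\xi_0$, let $A$ exceed the supremum at $\xi_0$, and put $\chi(\xi)=\cosh\sigma(\xi-\xi_0)$. Then $I\le A\chi$ and $c\chi'-d_1J[\chi]+\mu_1\chi\ge\mu_1\chi/2$. Thus $v=w-C_0A\chi$ satisfies $cv'-d_1J[v]+\mu_1v\le0$ on $(a,\infty)$, and $v(\pm\infty)=-\infty$. A positive maximum of $v$ would lie in $(a,\infty)$ and violate this inequality. Hence $w(\xi_0)\le C_0A$.
\end{proof}

For $m=\delta_1$, the following Harnack inequality is known; see \cite[Lemma 3.2]{CGH} and \cite{CG}.

\begin{lem}\label{LemHar}
Let $c>0$, and let $(S,I)$ be a bounded non-negative solution of \eqref{Wave}. There is $H\ge1$ such that $I(\xi+s)\le HI(\xi)$ for $\xi\in\R$ and $|s|\le1$. Consequently either $I\equiv0$, or $I>0$ and $I'/I$ is bounded.
\end{lem}
The proof is given in Appendix A.

For a bounded continuous function $I$, define
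\begin{equation}\label{UQ}
U(\xi)=\int\!\!\int_{-z}^{z}(z-|s|)\,I(\xi+s)\dd s\,m(\mathrm dz),\qquad Q=cI-d_2U' .
\end{equation}
Then
\[
U'(\xi)=\int\!\!\int_0^z\big[I(\xi+s)-I(\xi-s)\big]\dd s\,m(\mathrm dz),\qquad U''=J[I].
\]
So $Q$ is bounded, and an equation $cI'=d_2J[I]+rI$ takes the form $Q'=rI$. For a solution of \eqref{Wave} we always write
\[
r(\xi)=\beta G(S(\xi),I(\xi))-\mu_2 .
\]

\begin{lem}\label{LemFlux}
Let $\Re_0>1$, and let $I$ be positive, bounded and continuous on $\R$. Suppose that on an open half-line $\mathcal H$ the function $I$ is $C^1$ and $cI'=d_2J[I]+rI$, where $r$ is bounded and $r\ge r_0/2$.
\begin{enumerate}
\item[(i)] If $c>0$, then $\mathcal H$ is a left half-line and $I(-\infty)=0$.
\item[(ii)] If $\mathcal H$ is a left half-line and $I(-\infty)=0$, then $c>0$.
\end{enumerate}
In particular, every TWS has positive speed when $\Re_0>1$.
\end{lem}
\begin{proof}
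(i) Since $Q$ is bounded and $Q'\ge r_0I/2$, the function $I$ is integrable on $\mathcal H$. It is also Lipschitz there. So $I$, $U$ and $Q$ tend to $0$ at the infinite end of $\mathcal H$. If that end were $+\infty$, we would have $Q<0$ and $d_2U'=cI-Q>0$ on $\mathcal H$. This is impossible, because $U>0=U(+\infty)$.

(ii) Here $Q(-\infty)=0$, so $Q>0$ on $\mathcal H$. If $c\le0$, then $U'<0$ on $\mathcal H$, which contradicts $U>0=U(-\infty)$.
\end{proof}

\subsection{Truncated problem}

Let $\Re_0>1$ and $c\ge\bar c$. Let $\lambda_1$ be the smallest positive root of
\begin{equation}\label{lam1}
\Delta(\lambda):=d_2\omega(\lambda)-c\lambda+\beta\bar G-\mu_2=0 .
\end{equation}
Put $b=\beta\bar GK$, and take $X$ so large that $e^{-\lambda_1X}\le b/\mu_2$. Let $\Gamma_X$ be the set of $(w,I)\in C(\R,\R^2)$ such that
\[
0\le w\le b/\mu_1,\qquad 0\le I\le\min\{e^{\lambda_1\xi},b/\mu_2\},\qquad (w,I)(\xi)=(0,e^{\lambda_1\xi})\ \text{ for }\xi\le-X .
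\]

\begin{lem}\label{LemTrunc}
There is $(w_X,I_X)\in\Gamma_X$, with $I_X>0$ and a Lipschitz constant independent of $X$, that solves
\begin{equation}\label{Trunc}
\left\{
\begin{aligned}
cw'&=d_1J[w]-\mu_1w+\beta\hat F(S_0-w,I),\\
cI'&=d_2J[I]-\mu_2I+\beta\hat F(S_0-w,I)
\end{aligned}\right.\qquad\text{on }(-X,\infty).
\end{equation}
\end{lem}
\begin{proof}
The operator $P[\phi]=J[\phi]+2\phi$ preserves order. Given $(w,I)\in\Gamma_X$, let $(\tilde w,\tilde I)$ be the continuous pair that equals $(0,e^{\lambda_1\xi})$ for $\xi\le-X$ and solves, for $\xi>-X$, the linear equations
\begin{align*}
c\tilde w'+(2d_1+\mu_1)\tilde w&=d_1P[w]+\beta\hat F(S_0-w,I),\\
c\tilde I'+(2d_2+\mu_2)\tilde I&=d_2P[I]+\beta\hat F(S_0-w,I).
\end{align*}
We have $0\le\beta\hat F(S_0-w,I)\le\min\{b,\beta\bar Ge^{\lambda_1\xi}\}$. So $0$ is a lower solution of both equations, and $b/\mu_1$ is an upper solution of the first. The constant $b/\mu_2$ and, by \eqref{lam1}, the function $e^{\lambda_1\xi}$ are upper solutions of the second. Hence $(\tilde w,\tilde I)\in\Gamma_X$.

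The set $\Gamma_X$ is non-empty, convex, and closed under locally uniform convergence. The map $(w,I)\mapsto(\tilde w,\tilde I)$ is continuous in that topology by variation of constants. Its image has a Lipschitz bound independent of $X$, so it is relatively compact. The Schauder--Tychonoff theorem gives a fixed point, which solves \eqref{Trunc}. Finally $I_X>0$, because $cI_X'\ge-(2d_2+\mu_2)I_X$.
\end{proof}

\section{Existence of traveling wave solutions}

The main result is the following.

\begin{thm}\label{MainTh}
Assume \eqref{H} and $\Re_0>1$. For every $c\ge c^*$, system \eqref{Model} has a TWS with speed $c$. Moreover, every TWS satisfies
\[
\lim_{\xi\to+\infty}(S(\xi),I(\xi))=(S^*,I^*),
\]
where $(S^*,I^*)$ is the unique endemic equilibrium.
\end{thm}

We prove it together with a result that does not need \eqref{H}.

\begin{thm}\label{SecondTh}
Assume $\Re_0>1$.
\begin{enumerate}
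\item[(i)] For every $c\ge\bar c$ there is a TWS with speed $c$. Every TWS satisfies $\inf_\R S>0$ and $\inf_{[0,\infty)}I>0$.
\item[(ii)] Let $F=Sf(I)$ and $g(I)=f(I)/I$. Suppose that an endemic equilibrium $E^*$ satisfies
\begin{equation}\label{Sector}
\frac{S_0}{g(I^*)}\sup_{0<I\le K,\ I\ne I^*}\frac{g(I)-g(I^*)}{I-I^*}
<\kappa:=\min\Big\{1,\ \frac{\mu_2}{\mu_1},\ \frac{\mu_2+4d_2}{\mu_1+4d_1}\Big\}.
\end{equation}
Then every TWS converges to $E^*$ at $+\infty$. In particular this holds, for all $d_1,d_2$, if $g\ge g(I^*)$ on $(0,I^*)$ and $g\le g(I^*)$ on $(I^*,\infty)$.
\end{enumerate}
\end{thm}

The proof has four steps. Steps 1 and 2 give Theorem \ref{SecondTh}(i). Since $\bar c=c^*$ under \eqref{H}, they also give the existence part of Theorem \ref{MainTh}.

\medskip
\textbf{Step 1.} Construction of a TWS for $c\ge\bar c$.

Fix $\sigma$ as in Lemma \ref{LemS}. Choose $\eta\in(0,K)$ with $C_0\eta<S_0$ such that
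\begin{equation}\label{eta}
\beta G(S,I)-\mu_2\ge r_0/2\qquad\text{if }0\le S_0-S\le C_0\eta\text{ and }0\le I\le\eta .
\end{equation}
Suppose that $I_X\le\eta$ on $\R$. Then $w_X\le C_0\eta$ by Lemma \ref{LemS}, and \eqref{eta} contradicts Lemma \ref{LemFlux}(i) on $\mathcal H=(-X,\infty)$. So there is a smallest $\xi_X$ with $I_X(\xi_X)=\eta$. Since $I_X\le e^{\lambda_1\xi}$, we have $\xi_X\ge\lambda_1^{-1}\ln\eta$. Hence $X+\xi_X\to\infty$ as $X\to\infty$.

By the Arzel\`a--Ascoli theorem, the translates $(S_0-w_X,I_X)(\cdot+\xi_X)$ converge locally uniformly, along a sequence $X\to\infty$, to a bounded pair $(S,I)$. By \eqref{Trunc} the derivatives converge too. The limit solves \eqref{Wave} with $\hat F$ in place of $F$, and
\[
I(0)=\eta,\qquad I\le\eta\ \text{ on }(-\infty,0].
\]
By Lemmas \ref{LemBound} and \ref{LemHar}, it is a positive solution of \eqref{Wave}.

For $\xi<0$, Lemma \ref{LemS} with $a=-\infty$ gives $S_0-S(\xi)\le C_0\max\{\eta,K/\cosh\sigma\xi\}$. So \eqref{eta} applies on a left half-line, and $I(-\infty)=0$ by Lemma \ref{LemFlux}(i). Lemma \ref{LemS} then gives $S(-\infty)=S_0$. Thus $(S,I)$ is a TWS.

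\medskip
\textbf{Step 2.} Persistence behind the front.

From now on $(S,I)$ is an arbitrary TWS. We have $c>0$ by Lemma \ref{LemFlux} and $\inf S>0$ by Lemma \ref{LemBound}. By Lemma \ref{LemHar}, there is $C_1>0$ such that the functions in \eqref{UQ} satisfy
\[
C_1^{-1}I\le U\le C_1I,\qquad |Q|\le C_1I .
\]
Moreover $I(\xi+s)\le\min\{K,H^{|s|+1}I(\xi)\}$ for all $s$. By Lemma \ref{LemS}, $S_0-S(\xi)$ is therefore uniformly small at points where $I(\xi)$ is small. So there is $\delta\in(0,U(0))$ such that $r(\xi)>0$ whenever $U(\xi)\le\delta$.

Let $\xi\ge0$. If $U(\xi)\ge\delta$, then $I(\xi)\ge\delta/C_1$. Otherwise, let $a$ be the largest point of $(0,\xi)$ with $U(a)=\delta$. Then $U'(a)\le0$, and $Q'=rI>0$ on $[a,\xi]$. Hence
\[
C_1I(\xi)\ge Q(\xi)\ge Q(a)\ge cI(a)\ge c\delta/C_1 .
\]
This proves $\inf_{[0,\infty)}I>0$.

\medskip
Thus $S$ and $I$ stay in a compact subset of $(0,\infty)$ for $\xi\ge-1$. In the rest of the proof, $C$ denotes constants that may depend on the wave but not on $L\ge1$.

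\begin{lem}\label{LemParts}
Let $v$ be $S$ or $I$, and let $\varphi$ be continuous and non-decreasing on $(0,\infty)$. Then $\int_0^L\varphi(v)J[v]\dd\xi\le C$.
\end{lem}
\begin{proof}
In the integral of $\varphi(v(\xi))[v(\xi-z)-v(\xi)]$, replace $\xi$ by $\xi+z$. Up to bounded contributions from the two ends, $\int_0^L\varphi(v)J[v]\dd\xi$ becomes
\[
-\int\!\!\int_0^L\big[\varphi(v(\xi+z))-\varphi(v(\xi))\big]\big[v(\xi+z)-v(\xi)\big]\dd\xi\,m(\mathrm dz)\le0. \qedhere
\]
\end{proof}

\textbf{Step 3.} Convergence under \eqref{H}.

For $S>0$, let $h(S)$ be the positive solution $h$ of
\begin{equation}\label{hdef}
\beta G(S,hI^*)=\mu_2h .
\end{equation}
The left side is positive, continuous and non-increasing in $h\ge0$, so $h(S)$ exists and is unique. The function $h$ is locally bounded, and hence continuous by uniqueness. It is non-decreasing because $G$ is non-decreasing in $S$. By \eqref{EStar}, $h(S^*)=1$. Define the non-decreasing functions
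\[
\varphi(S)=1-\frac1{h(S)},\qquad \psi(I)=1-\frac{I^*}{I},
\]
and the Lyapunov function
\[
V(S,I)=\int_{S^*}^{S}\varphi(s)\dd s+\int_{I^*}^{I}\psi(s)\dd s .
\]
Write $x=I/I^*$, $q=\beta G(S,I)/\mu_2$ and $h=h(S)$. The reaction terms in \eqref{Wave} are
\[
-\mu_1(S-S^*)+\mu_2I^*(1-xq)\qquad\text{and}\qquad\mu_2I^*x(q-1).
\]
Expanding both sides verifies the identity
\[
\Big(1-\frac1h\Big)(1-xq)+(x-1)(q-1)=-\frac{(h-1)^2+(x-h)(h-q)}{h}.
\]
Therefore, along the wave,
\begin{equation}\label{dV}
c\frac{\mathrm d}{\mathrm d\xi}V(S,I)=d_1\varphi(S)J[S]+d_2\psi(I)J[I]-\Theta(S,I),
\end{equation}
where
\[
\Theta(S,I)=\mu_1\varphi(S)(S-S^*)+\frac{\mu_2I^*}{h}\Big[(h-1)^2+(x-h)(h-q)\Big].
\]
For fixed $S$, the quantity $q$ is a non-increasing function of $x$, and by \eqref{hdef} it equals $h$ at $x=h$. Hence $(x-h)(h-q)\ge0$. So all three terms of $\Theta$ are non-negative. If $\Theta=0$, then $h=1$, and either $q=h$ or $x=h$. The second alternative also gives $q=h$. Thus
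\begin{equation}\label{zero}
\Theta(S,I)=0\quad\Longrightarrow\quad\beta F(S,I)=\mu_2I .
\end{equation}

Integrating \eqref{dV} and using Lemma \ref{LemParts}, we obtain $\int_0^\infty\Theta(S,I)\dd\xi<\infty$. Let $\xi_j\to+\infty$. Along a subsequence, $(S,I)(\cdot+\xi_j)$ converges in $C^1_{\rm loc}(\R)$ to a bounded positive solution $(\tilde S,\tilde I)$ of \eqref{Wave} with $\Theta(\tilde S,\tilde I)\equiv0$. By \eqref{zero},
\[
c\tilde I'-d_2J[\tilde I]=0,\qquad c\tilde S'-d_1J[\tilde S]+\mu_1\tilde S=\Lambda-\mu_2\tilde I .
\]
For real $k$ we have $\omega(\ii k)\in[-4,0]$, so the smooth symbol $\ii ck-d_2\omega(\ii k)$ vanishes only at $k=0$. The distributional Fourier transform of $\tilde I$ is therefore supported at $0$. So $\tilde I$ is a bounded polynomial, that is, a constant. The symbol $\ii ck-d_1\omega(\ii k)+\mu_1$ never vanishes, so $\tilde S\equiv(\Lambda-\mu_2\tilde I)/\mu_1$. Hence $(\tilde S,\tilde I)$ is an endemic equilibrium, and it equals $E^*$ by Lemma \ref{LemEq}. Since $(\xi_j)$ was arbitrary, Theorem \ref{MainTh} follows. \qed

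\medskip
\textbf{Step 4.} Convergence under \eqref{Sector}.

We use that $S-S^*$ and $I-I^*$ are linked by a linear equation whose transfer function has positive real part. This is the frequency-domain idea of Popov's stability theory \cite{Pop}.

Put $u=S-S^*$ and $y=I-I^*$. Let $\kappa_1\in[0,\kappa)$ be an upper bound for the left side of \eqref{Sector}. Since $\beta S^*g(I^*)=\mu_2$ and $0<S\le S_0$,
\[
\frac{S^*}{\mu_2}\,ry=uy+S\Big(\frac{g(I)}{g(I^*)}-1\Big)y\le uy+\kappa_1y^2 .
\]
On the other hand, $ry=\psi(I)(cI'-d_2J[I])$ with $\psi(I)=1-I^*/I$. The integral $\int_0^L\psi(I)I'\dd\xi$ is bounded, so Lemma \ref{LemParts} gives
\begin{equation}\label{lower}
\int_0^L(uy+\kappa_1y^2)\dd\xi\ge-C .
\end{equation}

Let $\mathcal L_jv=cv'-d_jJ[v]+\mu_jv$ for $j=1,2$. Adding the equations in \eqref{Wave} gives $\mathcal L_1u+\mathcal L_2y=0$. Take a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $[0,L]$, $\chi=0$ outside $[-1,L+1]$, and $|\chi'|\le2$. The function
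\[
\zeta=\mathcal L_1(\chi u)+\mathcal L_2(\chi y)
\]
is bounded independently of $L$ and vanishes outside $[-2,1]\cup[L-1,L+2]$. Hence $\|\zeta\|_2\le C$.

The symbol of $\mathcal L_j$ is $p_j(k)=\ii ck+a_j(k)$, where $a_j(k)=\mu_j-d_j\omega(\ii k)$. Since $\omega(\ii k)\in[-4,0]$, we have $|p_1|\ge\mu_1$, the quotient $p_2/p_1$ is bounded, and
\[
\operatorname{Re}\frac{p_2}{p_1}=\frac{c^2k^2+a_1a_2}{c^2k^2+a_1^2}\ge\min\Big\{1,\frac{a_2}{a_1}\Big\}\ge\kappa .
\]
The Fourier transforms satisfy $\widehat{\chi u}=(\hat\zeta-p_2\widehat{\chi y})/p_1$. By Plancherel's theorem,
\[
\int_\R\chi^2uy\dd\xi\le-\kappa\|\chi y\|_2^2+C\|\chi y\|_2,\qquad \|\chi u\|_2\le C(1+\|\chi y\|_2).
\]
Together with \eqref{lower}, this yields $(\kappa-\kappa_1)\|\chi y\|_2^2\le C(1+\|\chi y\|_2)$. Letting $L\to\infty$, we find $u,y\in L^2(0,\infty)$. Both functions are Lipschitz, so they tend to $0$. This proves Theorem \ref{SecondTh}. \qed

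\begin{rem}
Exponential bounds of the form given in \cite{ZWL} can also be recovered. Assume \eqref{H}, $c>c^*$, and that $G$ is H\"older continuous at $E_0$ with exponent $\alpha$. Take $\sigma\le\lambda_1$ in Lemma \ref{LemS} so small that $\varepsilon=\alpha\sigma$ satisfies $\Delta(\lambda_1+\varepsilon)<0$. That lemma gives $w_X+I_X\le M_1e^{\sigma\xi}$, with $M_1$ independent of $X$. Hence $v=e^{\lambda_1\xi}-I_X\ge0$ satisfies
\[
cv'-d_2J[v]-r_0v=\beta\big[G(S_0,0)I_X-\hat F(S_0-w_X,I_X)\big]\le M_0e^{(\lambda_1+\varepsilon)\xi}\qquad(\xi>-X),
\]
with $M_0$ independent of $X$. The function $ve^{-(\lambda_1+\varepsilon)\xi}$ vanishes for $\xi\le-X$ and at $+\infty$. Evaluating the inequality at its maximum point shows that it is at most $M_2=M_0/|\Delta(\lambda_1+\varepsilon)|$. Letting $X\to\infty$ without translating, we obtain a TWS with
\[
S_0-M_1e^{\sigma\xi}\le S\le S_0,\qquad e^{\lambda_1\xi}(1-M_2e^{\varepsilon\xi})\le I\le e^{\lambda_1\xi}.
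\]
\end{rem}

\section{Nonexistence of traveling wave solutions}

We first show that the conditions on $\Re_0$ and $c$ in Theorem \ref{MainTh} are necessary. Part (i) below extends the corresponding results of \cite{CGH,ZWL}.

\begin{thm}\label{ThNon}
There is no TWS with speed $c$ in either of the following cases:
\begin{enumerate}
\item[(i)] $\Re_0>1$ and $c<c^*$;
\item[(ii)] $\Re_0\le1$, $c\in\R$, and \eqref{H} holds.
\end{enumerate}
\end{thm}
\begin{proof}
Let $(S,I)$ be a TWS with speed $c$.

(i) Suppose that $\Re_0>1$. By Lemmas \ref{LemFlux} and \ref{LemHar}, $c>0$ and $\ell=\ln I$ is Lipschitz. The second equation of \eqref{Wave} reads
\[
c\ell'(\xi)=d_2\int\big[e^{\ell(\xi+z)-\ell(\xi)}+e^{\ell(\xi-z)-\ell(\xi)}-2\big]m(\mathrm dz)+r(\xi).
\]
The numbers $\theta_L=(\ell(0)-\ell(-L))/L$ are bounded, and they are positive for large $L$. Let $\theta\ge0$ be a limit point as $L\to\infty$. Uniformly in $|z|\le1$,
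\[
\frac1L\int_{-L}^0[\ell(\xi+z)-\ell(\xi)]\dd\xi=\frac1L\int_0^z[\ell(s)-\ell(s-L)]\dd s=z\theta_L+O(1/L).
\]
Average the equation over $[-L,0]$, apply Jensen's inequality, and use $r(-\infty)=r_0$. In the limit, $c\theta\ge d_2\omega(\theta)+r_0$. Hence $\theta>0$ and $c\ge c^*$.

(ii) Suppose that $\Re_0\le1$. Choose $\xi_j$ with $I(\xi_j)\to\bar I=\sup I$ and $S(\xi_j)\to\bar S\in(0,S_0]$. By \eqref{MP} with $v=I$,
\[
\beta G(\bar S,\bar I)\ge\mu_2\ge\beta G(S_0,0).
\]
If $\bar S<S_0$, then \eqref{H} would give $G(\bar S,\bar I)<G(S_0,\bar I/2)\le G(S_0,0)$. So $\bar S=S_0=\sup S$. Now \eqref{MP} with $v=S$ gives $F(S_0,\bar I)\le0$, a contradiction.
\end{proof}

Next we prove that (A2) cannot be weakened at all.

\begin{thm}\label{ThSharp}
Let $F=Sf(I)$, where $f$ is differentiable on $[0,\infty)$, $f(0)=0$, $f'(0)>0$, and $f>0$ on $(0,\infty)$. The following statements are equivalent.
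\begin{enumerate}
\item[(i)] $f(I)/I$ is non-increasing.
\item[(ii)] For all parameters with $\Re_0>1$ and all $c\ge c^*$, there is a TWS with speed $c$ that converges to an endemic equilibrium at $+\infty$.
\item[(iii)] For all parameters with $\Re_0>1$, there is a TWS of some speed that has a limit at $+\infty$.
\end{enumerate}
If {\rm(i)} fails, there are parameters with $\Re_0>1$, $\mu_2>\mu_1$, $d_1=d_2$ and exactly one endemic equilibrium, for which no TWS of any speed has a limit at $+\infty$.
\end{thm}

The idea is to make $E^*$ an unstable node of the system without migration. This alone is not enough, because \eqref{Wave} has infinitely many characteristic roots, and a wave might approach $E^*$ along a rapidly decaying mode. The following lemma will rule this out.

\begin{lem}\label{LemSymbol}
Given $B,c_0>0$, there is $d_0>0$ with the following property. If $d\ge d_0$ and $c\ge c_0\sqrt d$, then there is $\tau>0$ such that $p(\lambda)=c\lambda-d\omega(\lambda)$ satisfies
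\begin{enumerate}
\item[(a)] $p(\lambda)\notin(0,B]$ whenever $-2\tau\le\operatorname{Re}\lambda\le0$;
\item[(b)] $|p(\lambda)|>B$ whenever $\operatorname{Re}\lambda=-\tau$.
\end{enumerate}
\end{lem}
The proof is given in Appendix B.

\begin{proof}[Proof of Theorem \ref{ThSharp}]
Theorem \ref{MainTh} shows that (i) implies (ii), and (ii) clearly implies (iii). It remains to prove the last assertion. Let $g(I)=f(I)/I$ and $g(0)=f'(0)$. If (i) fails, there is $a>0$ with
\[
\gamma:=ag'(a)/g(a)>0 .
\]

\emph{Choice of the parameters.} Take $\beta=1$ and $\Lambda=\mu_2(a+\mu_1/g(a))$. By \eqref{EStar}, the endemic equilibria are the points $(\mu_2/g(I),I)$ with $I>0$ and
\begin{equation}\label{level}
I+\frac{\mu_1}{g(I)}=a+\frac{\mu_1}{g(a)} .
\end{equation}
Since $g$ is positive, continuous, and differentiable at $a$, there is $C_2>0$ with $|1/g(I)-1/g(a)|\le C_2|I-a|$ on $[0,a+1]$. Fix
\[
0<\mu_1<\min\{g(a),\ 1/C_2,\ ag(0),\ f(a)/\gamma\}.
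\]
Any solution of \eqref{level} lies in $[0,a+1]$ and therefore equals $a$. So $E^*=(\mu_2/g(a),a)$ is the only endemic equilibrium. Also $\Re_0=g(0)\Lambda/(\mu_1\mu_2)>ag(0)/\mu_1>1$.

Let $\mathcal F(S,I)=(\Lambda-\mu_1S-Sf(I),\,Sf(I)-\mu_2I)$. It is differentiable at $E^*$, with Jacobian
\[
A=\begin{pmatrix}-\mu_1-f(a)&-\mu_2(1+\gamma)\\ f(a)&\mu_2\gamma\end{pmatrix}.
\]
We have $\operatorname{tr}A=\gamma\mu_2-\mu_1-f(a)$ and $\det A=\mu_2(f(a)-\gamma\mu_1)>0$. Fix $\mu_2>\mu_1$ so large that $\operatorname{tr}A>2\sqrt{\det A}$. Then $A$ has real eigenvalues $0<\nu_1<\nu_2$.

Let $d_1=d_2=d$, so that $K=\Lambda/\mu_1$ does not depend on $d$. Choose $B\ge\nu_2$ such that, in the Euclidean norm,
\begin{equation}\label{Lip}
|\mathcal F(Z)|\le B|Z-E^*|\qquad\text{for }Z\in[0,S_0]\times[0,K].
\end{equation}
Put $c_0=2\sqrt{m_2r_0}$. Since $\omega(\lambda)\ge m_2\lambda^2$, we have $c^*\ge c_0\sqrt d$. Finally, fix $d\ge d_0$, with $d_0$ from Lemma \ref{LemSymbol}.

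Suppose that a TWS has a limit at $+\infty$. The limit is an equilibrium, and it is positive by Theorem \ref{SecondTh}(i), so it is $E^*$. By Theorem \ref{ThNon}(i) the speed satisfies $c\ge c^*$, so Lemma \ref{LemSymbol} provides $\tau$. The bounded function $W=(S,I)-E^*$ satisfies
\begin{equation}\label{Weq}
cW'-dJ[W]=\mathcal F(E^*+W)=AW+\mathcal N,
\end{equation}
where $\mathcal N$ is bounded and $|\mathcal N(\xi)|=o(|W(\xi)|)$ as $\xi\to+\infty$.

\emph{Exponential decay of $W$.} We use a Green's function argument of the kind found in \cite{MP}. By Lemma \ref{LemSymbol}(a), the matrix $p(\lambda)-A$ is invertible in the strip $-2\tau\le\operatorname{Re}\lambda\le0$. As $|\lambda|\to\infty$ in this strip, its inverse is $O(|\lambda|^{-1})$, with derivative $O(|\lambda|^{-2})$. So for $0\le s\le2\tau$, the function $k\mapsto(p(-s+\ii k)-A)^{-1}$ belongs to $H^1(\R)$, and its inverse Fourier transform $\mathcal G_s$ is integrable. By Cauchy's theorem, $\mathcal G_s(\xi)=e^{s\xi}\mathcal G_0(\xi)$. Hence
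\[
C_3:=\int_\R(1+e^{2\tau\xi})|\mathcal G_0(\xi)|\dd\xi<\infty .
\]
Both $W$ and $\mathcal G_0*\mathcal N$ are bounded solutions of $cZ'-dJ[Z]-AZ=\mathcal N$ in the sense of distributions. The symbol $p(\ii k)-A$ is invertible for all real $k$, so $W=\mathcal G_0*\mathcal N$.

Choose $\xi_0$ such that $|\mathcal N|\le|W|/(2C_3)$ on $[\xi_0,\infty)$. The bounded weights $\rho_j(\xi)=\min\{e^{2\tau\xi},j\}$ satisfy $\rho_j(\xi)\le(1+e^{2\tau s})\rho_j(\xi-s)$ for all $\xi,s\in\R$. Therefore
\[
\|\rho_jW\|_\infty\le C_3\|\rho_j\mathcal N\|_\infty\le\tfrac12\|\rho_jW\|_\infty+C_3e^{2\tau\xi_0}\|\mathcal N\|_\infty .
\]
Letting $j\to\infty$ shows that $e^{2\tau\xi}W$ is bounded.

\emph{Conclusion.} It follows that $Y=e^{\tau\xi}W$ lies in $L^2(\R)$, and by \eqref{Weq} it lies in $H^1(\R)$. The Fourier transform of $e^{\tau\xi}(cW'-dJ[W])$ is $p(-\tau+\ii k)\hat Y(k)$. By Lemma \ref{LemBound}, \eqref{Lip}, \eqref{Weq} and Plancherel's theorem,
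\[
\int_\R|p(-\tau+\ii k)|^2|\hat Y(k)|^2\dd k\le B^2\int_\R|\hat Y(k)|^2\dd k .
\]
Lemma \ref{LemSymbol}(b) forces $Y\equiv0$. This contradicts $W(-\infty)=E_0-E^*\ne0$.
\end{proof}

\section{Application and discussion}

We return to the three non-monotone incidence rates listed at the end of \cite{ZWL}. Constant factors are absorbed into $\beta$.

\begin{ex}
Let $F=Sf(I)$, where $\alpha>0$, $\alpha_1\ge0$, and
\[
f(I)=Ie^{-\alpha I},\qquad f(I)=\frac{I}{1+\alpha I^2},\qquad\text{or}\qquad f(I)=\frac{I}{1+\alpha_1I+\alpha I^2}.
\]
None of these functions satisfies (A1). All of them satisfy \eqref{H}, with $\Re_0=\beta\Lambda/(\mu_1\mu_2)$.
\end{ex}

\begin{ex}
The rates $F=SI/(S+I)$ and $F=SI/(1+\alpha_1S+\alpha_2I)$, with $\alpha_1,\alpha_2>0$, are not of the form $Sf(I)$. They satisfy \eqref{H}, with $\Re_0=\beta/\mu_2$ and $\Re_0=\beta S_0/(\mu_2(1+\alpha_1S_0))$ respectively.
\end{ex}

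Theorems \ref{MainTh} and \ref{ThNon} give the following.

\begin{cor}
Consider any incidence in these two examples, in any dimension and direction. A TWS with speed $c$ exists if and only if $\Re_0>1$ and $c\ge c^*$. Every TWS converges to the endemic equilibrium at $+\infty$.
\end{cor}

The third function, taken from \cite{XZ}, also makes sense for $-2\sqrt\alpha<\alpha_1<0$. Then (A2) fails, and both kinds of behavior occur. Indeed, $g(I)-g(I^*)$ has the sign of $-(I-I^*)(\alpha_1+\alpha I+\alpha I^*)$, so Theorems \ref{SecondTh} and \ref{ThSharp} give the following.

\begin{cor}
Let $f(I)=I/(1+\alpha_1I+\alpha I^2)$ with $-2\sqrt\alpha<\alpha_1<0$. If $\Re_0>1$, there is a TWS for every $c\ge\bar c$. If moreover $I^*\ge|\alpha_1|/\alpha$, then every TWS converges to $E^*$. On the other hand, there are parameters with $\Re_0>1$ and a unique endemic equilibrium for which no TWS has a limit at $+\infty$.
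\end{cor}

In biological terms, a force of infection that falls at high prevalence never prevents the endemic state from being reached behind the front. What can prevent it is a rise in the transmission \emph{per infectious individual}, $f(I)/I$. For suitable parameters, such a rise on an arbitrarily short interval is enough.

Two matters are not settled here, both outside condition \eqref{H}. First, if $\bar G>G(S_0,0)$, we do not determine which speeds in $[c^*,\bar c)$ carry a wave. Second, for a single fixed set of parameters, we have only shown \eqref{Sector} to be sufficient for convergence.

\section*{Appendix A: Proof of Lemma \ref{LemHar}}
\begin{proof}
Let $\nu=(2d_2+\mu_2)/c$ and $v(\xi)=e^{\nu\xi}I(\xi)$. By \eqref{Wave},
\[
cv'(\xi)\ge d_2\int e^{-\nu z}v(\xi+z)\,m(\mathrm dz)\ge0 ,
\]
so $v$ is non-decreasing. Choose $z_0\in(0,1/2]$ with $m_0=m([2z_0,1])>0$. Then $cv'(\xi)\ge d_2m_0e^{-\nu}v(\xi+2z_0)$. Integration over $[\xi-z_0,\xi]$ gives
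\[
cv(\xi)\ge d_2m_0e^{-\nu}z_0\,v(\xi+z_0).
\]
Iterating, we find $H_0\ge1$ with $v(\xi+1)\le H_0v(\xi)$. By monotonicity, $I(\xi+s)\le e^\nu H_0I(\xi)$ for $|s|\le1$. Hence $I$ vanishes everywhere or nowhere. In the second case $cI'/I=d_2J[I]/I+r$ is bounded.
\end{proof}

\section*{Appendix B: Proof of Lemma \ref{LemSymbol}}
\begin{proof}
Put $M=B+1+2B^2/c_0^2$ and $\tau=M/c$. For large $d_0$ we have $2\tau\le1$. Let $\lambda=-s+\ii k$ with $0\le s\le2\tau$, and suppose that $|p(\lambda)|\le B$. We have
\begin{align*}
\operatorname{Re}p(\lambda)&=-cs-d\omega(s)+2d\int\cosh(sz)(1-\cos kz)\,m(\mathrm dz),\\
\operatorname{Im}p(\lambda)&=ck+2d\int\sinh(sz)\sin(kz)\,m(\mathrm dz).
\end{align*}
Also $cs\le2M$, $ds^2\le4M^2/c_0^2$, $\omega(s)\le2s^2$, $\sinh(sz)\le2s$ and $1\le\cosh(sz)\le2$. Below, $C_4$ and $C_5$ depend only on $B$ and $c_0$. The formula for the real part gives
\[
d\int\sin^2(kz)\,m(\mathrm dz)\le2d\int(1-\cos kz)\,m(\mathrm dz)\le B+cs+d\omega(s)\le C_4 .
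\]
The formula for the imaginary part and the Cauchy--Schwarz inequality then give
\[
c|k|\le B+4ds\sqrt{C_4/d}=B+4\sqrt{C_4ds^2}\le C_5 .
\]
Since $c\ge c_0\sqrt{d_0}$, we have $|k|\le\pi$ if $d_0$ is large. Then $k\sin(kz)\ge0$ for $z\in(0,1]$, and so
\[
c|k|\le|\operatorname{Im}p(\lambda)|\le B .
\]
If $p(\lambda)$ is real, this gives $k=0$ and $p(\lambda)=-cs-d\omega(s)\le0$. This proves (a). If $s=\tau$, then
\[
\operatorname{Re}p(\lambda)\le-M+2dk^2\le-M+2B^2/c_0^2<-B,
\]
contrary to $|p(\lambda)|\le B$. This proves (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CW} B.-S. Chen, C.-H. Wu, \emph{Harnack-type inequalities and traveling waves for non-cooperative nonlocal diffusion systems}, arXiv:2608.11107 (2026).

\bibitem{CG} X. Chen, J.-S. Guo, \emph{Uniqueness and existence of traveling waves for discrete quasilinear monostable dynamics}, Math. Ann. \textbf{326} (2003), 123--146.

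\bibitem{CGH} Y.-Y. Chen, J.-S. Guo, F. Hamel, \emph{Traveling waves for a lattice dynamical system arising in a diffusive endemic model}, Nonlinearity \textbf{30} (2017), 2334--2359.

\bibitem{CSZ} J. Cui, Y. Sun, H. Zhu, \emph{The impact of media on the control of infectious diseases}, J. Dynam. Differential Equations \textbf{20} (2008), 31--53.

\bibitem{FGW} S.-C. Fu, J.-S. Guo, C.-C. Wu, \emph{Traveling wave solutions for a discrete diffusive epidemic model}, J. Nonlinear Convex Anal. \textbf{17} (2016), 1739--1751.

\bibitem{HI} Y. Hosono, B. Ilyas, \emph{Traveling waves for a simple diffusive epidemic model}, Math. Models Methods Appl. Sci. \textbf{5} (1995), 935--966.

\bibitem{KM} W. O. Kermack, A. G. McKendrick, \emph{A contribution to the mathematical theory of epidemics}, Proc. Roy. Soc. London Ser. A \textbf{115} (1927), 700--721.

\bibitem{Kor} A. Korobeinikov, \emph{Lyapunov functions and global stability for SIR and SIRS epidemiological models with non-linear transmission}, Bull. Math. Biol. \textbf{68} (2006), 615--626.

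\bibitem{MP} J. Mallet-Paret, \emph{The Fredholm alternative for functional differential equations of mixed type}, J. Dynam. Differential Equations \textbf{11} (1999), 1--47.

\bibitem{Pop} V. M. Popov, \emph{Hyperstability of Control Systems}, Springer, 1973.

\bibitem{SPWW} H. Shu, X. Pan, X.-S. Wang, J. Wu, \emph{Traveling waves in epidemic models: non-monotone diffusive systems with non-monotone incidence rates}, J. Dynam. Differential Equations \textbf{31} (2019), 883--901.

\bibitem{Wu} C.-C. Wu, \emph{Existence of traveling waves with the critical speed for a discrete diffusive epidemic model}, J. Differential Equations \textbf{262} (2017), 272--282.

\bibitem{XR} D. Xiao, S. Ruan, \emph{Global analysis of an epidemic model with nonmonotone incidence rate}, Math. Biosci. \textbf{208} (2007), 419--429.

\bibitem{XZ} D. Xiao, Y. Zhou, \emph{Qualitative analysis of an epidemic model}, Can. Appl. Math. Q. \textbf{14} (2006), 469--492.

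\bibitem{XTH} Z. Xu, T. Tan, C.-H. Hsu, \emph{Spatial propagation for an epidemic model in a patchy environment}, J. Dynam. Differential Equations \textbf{37} (2025), 603--627.

\bibitem{ZSR} R. Zhang, S. Su, X. Ren, \emph{Traveling waves for SIR model on two-dimensional lattice}, arXiv:2602.16172 (2026).

\bibitem{ZWL} R. Zhang, J. Wang, S. Liu, \emph{Traveling wave solutions for a class of discrete diffusive SIR epidemic model}, J. Nonlinear Sci. \textbf{31} (2021); arXiv:2002.02586.

\end{thebibliography}

\end{document}
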